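\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\mypar#1{\smallskip\noindent\textbf{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}
\newcommand{\bY}{\mathbf Y}
\newcommand{\St}{\mathrm{St}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{\Large Sperner's Colorings of the Regular Subdivision and\\ Curved Optimal Partitions of the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

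\begin{abstract}
We address two problems of Mirzakhani and Vondr\'ak on colorings of the $(k-1)$-dimensional simplex in which color $i$ is forbidden on the facet opposite vertex $i$.

First, we determine how many of the $q^{k-1}$ cells of the regular subdivision must receive at least $j$ colors. For large $q$, the answer is
$$\left(\frac{k}{\sqrt{\log k}}\right)^{j-1} q^{k-j},$$
up to factors depending only on $j$. Thus the first-choice labeling, which is optimal for the Simplex-Lattice Hypergraph, loses a factor of order $(\log k)^{(j-1)/2}$ on the full subdivision.

Second, we disprove the conjecture that an optimal partition of a polytope has a polyhedral separating set. In every dimension at least $3$ we give a simplex for which the optimum is a curved minimal hypersurface, and every polyhedral partition is strictly worse.
\end{abstract}

\section{Introduction}

Label the vertices of a subdivided simplex by $k$ colors, one for each corner, so that no color appears on the facet opposite its corner. Sperner's Lemma \cite{Sperner} guarantees a cell with all $k$ colors. Motivated by a hardness question for hypergraph labeling \cite{EV}, Mirzakhani and Vondr\'ak \cite{MV15,MV17} studied the other extreme: how many cells must have two colors? For the Simplex-Lattice Hypergraph, whose cells are small translates of the simplex, they found the exact answer. It is attained by the {\em first-choice labeling}, which always uses the smallest permitted color. They also proved a geometric counterpart: among the admissible partitions of the regular simplex, the Voronoi partition has the least boundary area. Their counting inequality was later used in an integrality gap construction for Multiway Cut \cite{BCKM}.

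The cells of that hypergraph fill only about a $1/(k-1)!$ fraction of the simplex, so the result concerns a different object from the one in Sperner's Lemma. Mirzakhani and Vondr\'ak asked what happens for an actual subdivision and, to connect the two statements, how many cells must carry at least $j$ colors \cite[Section 7]{MV17}. The standard test case is the regular subdivision into $q^{k-1}$ cells. For $j=2$ and large $q$, the earlier bounds that we know of are roughly $q^{k-2}/(k-2)!$ from below and $(k-1)q^{k-2}$ from above (see \cite{MV17,CMRRR}). Joji\'c and Papaz \cite{JP} studied the cells of a single type in this subdivision. They also settled another question from \cite{MV17}, by labeling the Simplex-Lattice Hypergraph with at most two colors per cell \cite{PJ}.

Our main result determines the order of the answer in both $k$ and $q$, for every fixed $j$. Each additional color costs a factor of $k/(q\sqrt{\log k})$ in the fraction of cells. The logarithm has a concrete source. A point of the simplex can be viewed as a row of particles, and a color as a gap between two of them. The best labelings look for a stretch in which about $\log k$ particles are missing, and choose a gap there.

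The closest earlier work is that of Braverman and Minzer \cite{BM}. They proved that the least surface area of a permutation-symmetric body tiling $\RR^n$ by $\ZZ^n$ is $\Theta(n/\sqrt{\log n})$. Our labeling uses their idea of sampling a sparse location with product weights, and our case $j=2$ is a discrete relative of their theorem. We do the sampling with exponential clocks, as in \cite{BNS}. The case $j\ge3$ is not an isoperimetric problem, because a labeling with few three-colored cells may have a great many two-colored ones. Our lower bound comes from an exact identity for the Jacobians of the labeling. It is a higher-codimension analogue of the paired calibrations of Lawlor and Morgan \cite{LM}, and its proof uses Whitney forms \cite{Whitney}.

We then turn to geometry. Mirzakhani and Vondr\'ak conjectured that every polytope has an optimal admissible partition with a piecewise linear separating set. We show that this fails for simplices in every dimension at least $3$, again by a calibration.

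Section~\ref{sec:prelim} fixes notation. The main theorem is stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:curved} contains the geometric result.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $n=k-1$ and logarithms are natural. Vectors are set in boldface, $\one_S$ is the indicator vector of a set $S$, and $\one$ is the all-ones vector. The letter $C$ stands for an absolute constant that may change from line to line.

\subsection{The regular subdivision}

Let $\Delta_{k,q}=\{\bx\in\RR^k:\bx\ge0,\ \sum_i x_i=q\}$, and let $V_{k,q}$ be its set of integer points. A labeling $\ell:V_{k,q}\to[k]$ is {\em Sperner-admissible} if $x_{\ell(\bx)}>0$ for all $\bx$. The substitution $y_a=x_1+\dots+x_a$ identifies $\Delta_{k,q}$ with
$$\{0=y_0\le y_1\le\dots\le y_n\le q\}.$$
We call the $y_a$ {\em particles} and the $x_i$ {\em gaps}. An admissible labeling selects a gap of positive length.

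The hyperplanes $y_a-y_b\in\ZZ$, $0\le a<b\le n$, cut $\Delta_{k,q}$ into $q^n$ simplices of equal volume, with vertex set $V_{k,q}$. These are the {\em cells} of the regular (or edgewise) subdivision \cite{EG}. They include the cells of the Simplex-Lattice Hypergraph.

\mypar{A random cell.}
Let $\bY$ be uniform in $[0,q)^n$, and put
\begin{equation}\label{eq:cell}
\bv(t)=\lfloor \bY+t\one\rfloor,\qquad 0\le t\le1.
\end{equation}
Each particle makes one unit step, at a uniformly random time. After sorting their coordinates, the points $\bv(t)$ are the vertices of a uniformly random cell.

\subsection{Reflections}
\label{sec:reflections}

For the lower bound we rescale by $1/q$ and work in $E=\RR^k/\RR\one$, with coordinates $y_0,\dots,y_n$. The simplex becomes
$$\Delta=\{y_0\le\dots\le y_n\le y_0+1\}.$$
Its barycentric coordinates are $x_i=y_i-y_{i-1}$ for $i\le n$ and $x_k=y_0+1-y_n$, and its facets are $F_i=\Delta\cap\{x_i=0\}$. We normalize Lebesgue measure on $E$ so that $\Delta$ has volume $1$.

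The hyperplanes $y_a-y_b\in\frac1q\ZZ$ extend the subdivision to all of $E$. Its vertices form a lattice $\Lambda_q$ of covolume $n!\,q^{-n}$. A point $\bv\in\Lambda_q$ and an ordering $\pi$ of the $k$ coordinates determine a cell with vertices
\begin{equation}\label{eq:chain}
\bv+\tfrac1q\one_{\{\pi(1),\dots,\pi(t)\}},\qquad t=0,\dots,k.
\end{equation}
Here $t=0$ and $t=k$ give the same point. Every cell arises from exactly $k$ pairs $(\bv,\pi)$.

We use standard facts about the group $W$ generated by the reflections in the facets of $\Delta$ \cite[Chapter 4]{Humphreys}. Its elements are coordinate permutations composed with integer translations, so $W$ permutes the pairs $(\bv,\pi)$ and their cells. The images of $\Delta$ tile $E$, and $W$ acts simply transitively on them.

For a nonempty set $I\subseteq[k]$, let $W_I$ be the finite subgroup generated by the reflections in the $F_l$ with $l\notin I$. Then $\St_I=W_I\Delta$ is the union of those images of $\Delta$ that contain all the corners indexed by $I$. Each $W_I$-orbit in $\St_I$ meets $\Delta$ once. The stabilizer in $W_I$ of a point of $\Delta$ is generated by the reflections in those $F_l$, $l\notin I$, that contain the point.

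\section{Between Sperner's Lemma and non-monochromatic cells}
\label{sec:main}

Call a cell {\em $j$-colored} if its vertices receive at least $j$ colors. Let $N_j(k,q)$ be the least number of $j$-colored cells in a Sperner-admissible labeling. Sperner's Lemma says that $N_k(k,q)\ge1$.

\paragraph{The first-choice labeling.}
This labeling gives a vertex the color $1+\#\{1\le a\le n:y_a=0\}$. On the cell \eqref{eq:cell} it uses $1+\#\{a:Y_a<1\}$ colors. Hence its fraction of $j$-colored cells is
\begin{equation}\label{eq:first}
\Pr[\mathrm{Bin}(n,1/q)\ge j-1]\le\binom{n}{j-1}q^{-(j-1)},
\end{equation}
and the two sides are asymptotically equal as $q\to\infty$. For fixed $j$ this gives order $k^{j-1}q^{k-j}$ cells. The truth is smaller.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $2\le j\le k$ and all $q\ge q_0(k)$,
$$\left(\frac{1}{Cj^3}\cdot\frac{k}{\sqrt{\log k}}\right)^{j-1}\le\frac{N_j(k,q)}{q^{k-j}}\le\left(Cj^2\cdot\frac{k}{\sqrt{\log k}}\right)^{j-1}.$$
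The upper bound holds for every $q\ge1$.
\end{theorem}

The two inequalities are Propositions~\ref{prop:upper} and~\ref{prop:lower}. In both proofs we write $r=j-1$.

\section{A labeling with few $j$-colored cells}
\label{sec:upper}

\begin{proposition}\label{prop:upper}
For all $2\le j\le k$ and $q\ge1$, there is a Sperner-admissible labeling in which the fraction of $j$-colored cells is at most $\big(Cj^2k/(q\sqrt{\log k})\big)^{r}$.
\end{proposition}

Any half-integer $z\in(0,q)$ lies in a gap of positive length, so it suffices to choose such a location for each vertex. We prepare about $\sqrt k$ candidates and favor those with few particles nearby. The weight of a candidate depends weakly on each of about $\log k$ particles. Within a cell these particles move in random order, and their effects mostly cancel.

\begin{proof}
By \eqref{eq:first}, the first-choice labeling suffices if $k$ is bounded or $j>\sqrt{\log k}$. So let $k$ be large and $j\le\sqrt{\log k}$. Put
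$$m=\frac{\log n}{12},\qquad\lambda=\frac nq,\qquad\epsilon=\frac{\lambda}{\sqrt m},\qquad R=\frac m\lambda=\frac{\sqrt m}{\epsilon}.$$
We show that a fraction $(Cj^2\epsilon)^r$ can be achieved. We may assume $\epsilon\le1/(4j)$, and so $R\ge\sqrt m$ is large.

\mypar{The labeling.}
Choose $M=\lfloor\sqrt n\rfloor$ half-integers $z$, the {\em centers}, whose windows $(z-R-1,z+R+1)$ are disjoint and lie in $[0,q/2]$. This is possible because $3RM\le q/2$. Define
$$g(s)=\min\big\{1,\,(m^{-1/4}+|s|/R)^2\big\},\qquad w_z(\by)=\prod_{a=1}^n g(y_a-z).$$
Let $E_z$ be independent exponential variables of mean $1$. The {\em winner} at $\by$ is the center $z$ minimizing $E_z/w_z(\by)$, and the label of $\by$ is $1+\#\{1\le a\le n:y_a<z\}$. This is the index of the gap containing $z$, so the labeling is admissible. The definition is symmetric in the particles.

\mypar{Colors on a random cell.}
Consider the cell \eqref{eq:cell}. Let $N_z$ be the number of particles that step from $z-\frac12$ to $z+\frac12$. The vertices won by $z$ use at most $1+N_z$ colors. So the cell can be $j$-colored only on the event
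$$\mathcal E:\qquad\sum_{z\text{ wins at some }\bv(t)}(1+N_z)\ge j.$$
It suffices to bound $\Pr[\mathcal E]$, taken over both $\bY$ and the clocks.

This event depends only on the clocks and on the points $Y_a$ in $[0,q/2]$. By Stirling's formula, for all $0\le s\le n$,
$$\frac{\Pr[\mathrm{Bin}(n,\frac12)=s]}{\Pr[\mathrm{Poi}(n/2)=s]}=\frac{\Pr[\mathrm{Poi}(n/2)=n-s]}{\Pr[\mathrm{Poi}(n)=n]}\le C.$$
At the cost of a constant factor, we may therefore replace these points by a Poisson process of intensity $\lambda$. The windows are then independent and identically distributed.

\mypar{One window.}
Fix $z$, and write
$$w=w_z(\bv(0)),\qquad\mu=\EE w,\qquad X(t)=\log\frac{w_z(\bv(t))}{w},\qquad O_z=\max_t|X(t)|.$$
Let $\Pr^*$ be the law with density $w/\mu$. Under it the points form a Poisson process of intensity $\lambda g(\lfloor Y\rfloor-z)$. Thus $N_z$ is Poisson with mean $\lambda g(1/2)\le4\epsilon$. Also, $X$ is a compound Poisson process on $[0,1]$: for each half-integer $s$, it makes jumps of size
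$$\delta_s=\log g(s+1)-\log g(s)$$
at rate $\lambda g(s)$. Since $\delta_{-1/2}=0$, the variables $O_z$ and $N_z$ are independent under $\Pr^*$.

The function $\sqrt g$ is $(1/R)$-Lipschitz and at least $m^{-1/4}$. This gives $|\delta_s|\le2m^{1/4}/R\le\epsilon$ and $g(s)\delta_s^2\le8/R^2$. At most $3R$ of the $\delta_s$ are nonzero, so
$$\lambda\sum_s g(s)\delta_s^2\le24\epsilon^2.$$
Moreover, $\sum_s g(s)(e^{\delta_s}-1)=\sum_s(g(s+1)-g(s))=0$. For $\theta=\pm2/\epsilon$ it follows that
\begin{align*}
\big|\log\EE^*e^{\theta X(1)}\big|&=\lambda\Big|\sum_s g(s)\big(e^{\theta\delta_s}-1-\theta(e^{\delta_s}-1)\big)\Big|\\
&\le(2\theta^2+|\theta|)\cdot24\epsilon^2\le C.
\end{align*}
Doob's inequality for the martingales $e^{\theta X(t)}/\EE^*e^{\theta X(t)}$ gives $\Pr^*[O_z\ge u\epsilon]\le Ce^{-2u}$, and hence $\EE^*e^{O_z/\epsilon}\le C$.

Now take $a+1$ independent copies $(O_i,N_i)$ under $\Pr^*$, where $0\le a\le r$, and put $\Sigma=\sum_{i=0}^aO_i$. Since $a\le1/(2\epsilon)$,
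$$\prod_{i=1}^a(e^{O_0+O_i}-1)\le\Sigma^ae^{a\Sigma}\le a!\,(2\epsilon)^ae^{\Sigma/\epsilon}.$$
The sum of the $N_i$ is Poisson with mean at most $4j\epsilon$. Therefore
\begin{equation}\label{eq:window}
\EE^*\Big[\prod_{i=1}^a(e^{O_0+O_i}-1)\,;\ \sum_{i=0}^aN_i\ge r-a\Big]\le C^{a+1}a!\,(2\epsilon)^a(4j\epsilon)^{r-a}.
\end{equation}

\mypar{All the windows.}
Put $\xi_z=\mu E_z/w_z(\bv(0))$ and $G(\xi)=\Pr[\xi_z>\xi]=\EE e^{-\xi w/\mu}$. Given the particles, $\xi_z$ has density at most $w/\mu$. So the joint law of $\xi_z$ and $(O_z,N_z)$ is bounded above by the product of Lebesgue measure and $\Pr^*$.

The winner $z_0$ at time $0$ minimizes $\xi_z$. Every other winner $z$ satisfies
$$\xi_{z_0}\le\xi_z\le\xi_{z_0}e^{O_{z_0}+O_z}.$$
On the event $\mathcal E$ there are distinct winners $z_0,\dots,z_a$, for some $0\le a\le r$, with $\sum_iN_{z_i}\ge r-a$. A union bound and \eqref{eq:window} give
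\begin{equation}\label{eq:union}
\Pr[\mathcal E]\le\sum_{a=0}^rC^{a+1}a!\,(2\epsilon)^a(4j\epsilon)^{r-a}\cdot M^{a+1}\int_0^\infty\xi^aG(\xi)^{M-a-1}\,d\xi.
\end{equation}

It remains to bound the integral. We have
$$B:=\EE(w/\mu)^2=\exp\Big(\lambda\sum_s(1-g(s))^2\Big)\le e^{3m}=n^{1/4}.$$
For $\xi\le1/B$, we get $G(\xi)\le1-\xi+B\xi^2/2\le e^{-\xi/2}$. This range contributes at most $a!\,4^{a+1}$ to $M^{a+1}\int\xi^aG^{M-a-1}$.

For $\xi\ge1/B$ we have $G(\xi)\le e^{-1/(2B)}$. Since $\mu\le1$ and $g\ge m^{-1/2}$, we also have
$$G(\xi)\le(j+1)!\,\xi^{-j-1}\,\EE w^{-j-1}\le(j+1)!\,\xi^{-j-1}\exp\big(3m^{(j+3)/2}\big).$$
Use the last bound on one factor $G$ and the first on the others. This range then contributes at most
$$(MB)^j(j+1)!\,\exp\Big(3m^{(j+3)/2}-\frac{M-j-1}{2B}\Big).$$
As $j\le\sqrt{\log k}$, this equals $\exp(n^{o(1)}-\Omega(n^{1/4}))$, which is below $1$ for large $k$. So \eqref{eq:union} is at most $(Cj^2\epsilon)^r$, and some choice of the clocks gives the required labeling.
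\end{proof}

\section{The lower bound}
\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $2\le j\le k$ and $m=\max\{j,\lceil2\log k\rceil\}$. Then
$$\liminf_{q\to\infty}\frac{N_j(k,q)}{q^{k-j}}\ge\frac1{2\,j!}\left(\frac{k}{192\,r\sqrt m}\right)^r.$$
\end{proposition}

Since $m\le2j\log k$ and $2\,j!\le(2j)^r$, this implies the lower bound in Theorem~\ref{thm:main}.

We group the gaps into blocks of about $m$. To each color we attach a vector field that opens its gap and shrinks the other gaps of its block proportionally. The field moves only about $m$ particles, which accounts for the factor $\sqrt m$. Blocks of logarithmic size are needed so that, typically, none of them is unusually long.

The proof uses three lemmas. The first gives an identity for the derivatives of a labeling along these fields. The other two compare those derivatives with a count of cells. We use the notation of Section~\ref{sec:reflections}.

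\subsection{An identity for Sperner-admissible maps}

Split $[k]$ into blocks $B$, each with more than $r$ elements, and let $X_B=\sum_{i\in B}x_i$. For $i\in B$, define a vector field on $\Delta$, in barycentric coordinates, by
$$\varphi_i(\bx)=X_B\,\be_i-\sum_{l\in B}x_l\,\be_l.$$
It is tangent to every facet other than $F_i$.

Let $\mathcal I$ be the set of ordered $r$-tuples $I=(i_1,\dots,i_r)$ of distinct colors. If $I$ has $r_B$ entries in the block $B$, put
$$c_I=\prod_B\frac{(|B|-1-r_B)!}{(|B|-1)!}.$$
We write $\varphi_I=(\varphi_{i_1},\dots,\varphi_{i_r})$ and $dp_I=dp_{i_1}\wedge\dots\wedge dp_{i_r}$.

\begin{lemma}\label{lem:identity}
Let $p_1,\dots,p_k$ be continuous piecewise affine functions on $\Delta$ with $\sum_ip_i=1$ and $p_i=0$ on $F_i$. Then for every bounded measurable function $h$ of the block sums,
$$\int_\Delta h=\sum_{I\in\mathcal I}c_I\int_\Delta h\;dp_I(\varphi_I).$$
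\end{lemma}

\begin{proof}
Condition on generic positive values of the block sums $X_B$. Let $\bz$ have $k$ independent exponential coordinates of mean $1$. Put $Z_B=\sum_{i\in B}z_i$ and $x_i=X_Bz_i/Z_B$ for $i\in B$. Then $\bx$ has the conditional uniform distribution. The $Z_B$ are Gamma variables, independent of each other and of $\bx$.

Let $P_i(\bz)=p_i(\bx(\bz))$ and $J_I=\det(\partial_{i_a}P_{i_b})_{a,b}$. Since $\partial\bx/\partial z_i=\varphi_i/Z_B$ and $\prod_B\EE Z_B^{-r_B}=c_I$, we have
$$\EE J_I=c_I\,\EE\,dp_I(\varphi_I).$$
The same moment formula shows that all expectations below are finite. For $0\le t\le r$ let $T_t=\sum_{I\in[k]^t}\EE J_I$, with $T_0=1$. Tuples with a repeated entry contribute zero. It suffices to show that $T_t=T_{t-1}$.

Let $I$ have $t$ distinct entries, and fix positive values of the $z_l$ with $l\notin I$. Every block contains such an $l$, so the $P_i$ are bounded and Lipschitz on the remaining orthant $\RR_+^I$. The form
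$$\eta=\frac1t\sum_{b=1}^t(-1)^{b-1}P_{i_b}\bigwedge_{b'\ne b}dP_{i_{b'}}$$
satisfies $d\eta=dP_I$. It restricts to zero on each facet $z_{i_b}=0$, because $P_{i_b}$ vanishes there. With $\rho=\exp(-\sum_az_{i_a})$, Stokes' formula gives
$$\int\rho\,d\eta=\int\rho\sum_adz_{i_a}\wedge\eta.$$
In other words,
$$\EE J_I=\frac1t\sum_{a=1}^t\EE J_I^{(a)},$$
where $J_I^{(a)}$ is the determinant $J_I$ with row $a$ replaced by $(P_{i_1},\dots,P_{i_t})$. This also holds for tuples with a repeated entry, as both sides vanish.

Summing over $I$ and using symmetry, we get $T_t=\sum_I\EE J^{(1)}_I$. In $J_I^{(1)}$ only the first column depends on $i_1$. Its sum over $i_1$ is $(1,0,\dots,0)^T$, because $\sum_iP_i=1$. Hence $T_t=T_{t-1}$.
\end{proof}

\subsection{From derivatives to cells}

The directions available inside a cell are indicator vectors of sets of particles. We first show that random directions of this kind control all others. Assign each of the $k$ coordinates independently to a uniformly random one of $r$ groups $G_1,\dots,G_r$. Form $S_a$ by keeping each element of $G_a$ independently with probability $1/2$. Write $\one_{\mathbf S}=(\one_{S_1},\dots,\one_{S_r})$.

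\begin{lemma}\label{lem:khintchine}
For every alternating $r$-form $\alpha$ on $\RR^k$ and all vectors $\bu_1,\dots,\bu_r$,
$$|\alpha(\bu_1,\dots,\bu_r)|\le(2\sqrt2\,r)^r\;\EE|\alpha(\one_{\mathbf S})|\;\prod_a\|\bu_a\|_2.$$
\end{lemma}

\begin{proof}
We may assume $\|\bu_a\|_2=1$. Condition on the groups. For a linear functional $f$ with coefficients $f_b$, and independent signs $\sigma_b$,
$$\EE|f(\one_{S_a})|\ge\frac12\EE\Big|\sum_{b\in G_a}\sigma_bf_b\Big|\ge\frac1{2\sqrt2}\Big(\sum_{b\in G_a}f_b^2\Big)^{1/2}\ge\frac{|f(\bu_a|_{G_a})|}{2\sqrt2}.$$
The middle step is Khintchine's inequality with Szarek's constant \cite{Szarek}. Applying this to each argument in turn bounds the conditional expectation of $|\alpha(\one_{\mathbf S})|$ from below by
$$(2\sqrt2)^{-r}\,|\alpha(\bu_1|_{G_1},\dots,\bu_r|_{G_r})|.$$
Only tuples of distinct coordinates contribute to $\alpha$. So the average of $\alpha(\bu_1|_{G_1},\dots,\bu_r|_{G_r})$ over the groups is $r^{-r}\alpha(\bu_1,\dots,\bu_r)$. The triangle inequality finishes the proof.
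\end{proof}

Next we replace an integral over $E$ by a sum over the lattice. In the following lemma $k$ is fixed, $q\to\infty$ along some sequence, and implied constants do not depend on $q$. We write $\|\cdot\|$ for the total variation of a measure.

\begin{lemma}\label{lem:lattice}
Let $f^q:E\to\RR^r$ be $O(q)$-Lipschitz, affine on each cell, and of rank $r$ on only $O(q^{n-r})$ cells. Then the forms $\alpha^q=df^q_1\wedge\dots\wedge df^q_r$ are bounded in $L^1$. Suppose that they converge weakly to a form $\alpha$ with measure coefficients. For integer vectors $\bu_1,\dots,\bu_r$, let $A^q(\by)$ be the integral of $\alpha^q$ over the parametrized parallelepiped $\by+\frac1q\sum_a[0,1]\bu_a$. Then
$$\|\alpha(\bu_1,\dots,\bu_r)\|\le\liminf_q\ n!\,q^{r-n}\sum_{\bv\in\Lambda_q}|A^q(\bv)|.$$
\end{lemma}

\begin{proof}
The $L^1$ norm is $O(q^r\cdot q^{n-r}\cdot q^{-n})=O(1)$. For the second claim it suffices to show that, for smooth compactly supported $\chi$,
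\begin{equation}\label{eq:riemann}
\int\chi\,\alpha^q(\bu_1,\dots,\bu_r)=n!\,q^{r-n}\sum_{\bv\in\Lambda_q}\chi(\bv)A^q(\bv)+O(1/q).
\end{equation}
The function $q^rA^q$ is an average of translates of $\alpha^q(\bu_1,\dots,\bu_r)$ by vectors of length $O(1/q)$. Hence the left side of \eqref{eq:riemann} is $q^r\int\chi A^q+O(1/q)$. Write a point of $E$ as $\bv+\bw/q$, with $\bv\in\Lambda_q$ and $\bw$ in a fundamental parallelepiped of $\Lambda_1$. Up to another $O(1/q)$, the integral is the average over $\bw$ of
$$n!\,q^{r-n}\sum_\bv\chi(\bv)A^q(\bv+\bw/q).$$

Let $A^q_a$ be defined like $A^q$, with $\bu_a$ replaced by $\bw$. The form $\alpha^q$ is the pullback of a closed form under a Lipschitz map. Stokes' formula on the parallelepiped spanned by $\bw/q$ and the $\bu_a/q$ therefore gives
$$A^q(\bv+\bw/q)-A^q(\bv)=\sum_a\pm\big(A^q_a(\bv+\bu_a/q)-A^q_a(\bv)\big),$$
with signs independent of $\bv$. We have $A_a^q(\bv)=O(1)$, and it vanishes unless $\bv$ is within $O(1/q)$ of a cell of rank $r$. So $\sum_\bv|A^q_a(\bv)|=O(q^{n-r})$. Multiply the last display by $\chi(\bv)$ and sum by parts, using $\bu_a/q\in\Lambda_q$. The differences of $\chi$ are $O(1/q)$, so the result is $O(q^{n-r-1})$, uniformly in $\bw$. This proves \eqref{eq:riemann}.
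\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $\beta$ be the lower limit in the statement; we may assume that it is finite. Take optimal labelings along a sequence of $q$ for which $N_j(k,q)/q^{n-r}\to\beta$. Let $p_i$ be the indicator of color $i$ on the vertices, extended affinely to each cell of $\Delta$. These functions satisfy the hypotheses of Lemma~\ref{lem:identity}. On a cell that is not $j$-colored they span at most $r$ colors and sum to $1$, so $dp_I=0$ there for every $I\in\mathcal I$.

\mypar{The blocks.}
Since $m\le k$, we can split $[k]$ into intervals $B$ with $m\le|B|<2m$. Choose a continuous function $h$ of the block sums, with values in $[0,1]$, that equals $1$ if all $X_B\le6m/k$ and vanishes if some $X_B\ge8m/k$.

We claim that $\int_\Delta h\ge1/2$. This is clear if $6m\ge k$. Otherwise, for a uniform point of $\Delta$, the Chernoff bound gives
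$$\Pr[X_B>6m/k]=\Pr[\mathrm{Bin}(k-1,6m/k)<|B|]\le e^{-0.9m}\le k^{-1.8},$$
and a union bound proves the claim.

The field $\varphi_i$ preserves all block sums. In particle coordinates it can therefore be represented by a vector that moves only the $|B|-1$ particles inside its block, each with speed at most $X_B$. Where $h\ne0$, this vector has Euclidean norm at most $(8m/k)\sqrt{2m}$. Also $c_I\le(6/m)^r$, because $N!/(N-t)!\ge(N/e)^t$ for $t\le N$. We regard forms on $E$ as forms on $\RR^k$. Lemma~\ref{lem:khintchine} now shows that every constant $r$-form $\alpha$ on $E$ satisfies
\begin{equation}\label{eq:pointwise}
c_I\,h\,|\alpha(\varphi_I)|\le K\,\EE|\alpha(\one_{\mathbf S})|,\qquad K=\Big(\frac{192\,r\sqrt m}{k}\Big)^r.
\end{equation}

\mypar{Unfolding.}
The $j$-colored cells may accumulate at the boundary of $\Delta$, so we reflect before passing to the limit. Extend $p_i$ to $\St_{\{i\}}$ by $W_{\{i\}}$-invariance, and by zero to the rest of $E$. The extension is continuous because $p_i=0$ on $F_i$. For $I\in\mathcal I$, the form $\alpha_I^q=dp_I$ is then $W_I$-invariant and vanishes outside $\St_I$. The map $(p_{i_1},\dots,p_{i_r})$ has rank $r$ only on $W_I$-images of $j$-colored cells, so Lemma~\ref{lem:lattice} applies to it. Passing to a subsequence, we may assume that $\alpha_I^q\to\alpha_I$ weakly for every $I$.

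Extend $h$ invariantly, and the $\varphi_i$ with $i\in I$ equivariantly, to $\St_I$. These extensions are well defined and continuous, because $\varphi_i$ is tangent to every $F_l$ with $l\notin I$. Inequality \eqref{eq:pointwise} remains valid, since $W$ preserves Euclidean norms. Lemma~\ref{lem:identity} gives
$$\frac12\le\sum_{I\in\mathcal I}\frac{c_I}{|W_I|}\int_{\St_I}h\,\alpha_I^q(\varphi_I).$$
Let $q\to\infty$, and apply \eqref{eq:pointwise} to the density of $\alpha_I$ with respect to its total variation measure. We obtain
\begin{equation}\label{eq:limit}
\frac12\le K\sum_{I\in\mathcal I}\frac{\EE\|\alpha_I(\one_{\mathbf S})\|}{|W_I|}.
\end{equation}

\mypar{Counting.}
For a tuple $F=(\bv_0,\dots,\bv_r)$ of vertices of a cell, let
$$D_I(F)=\big|\det\big(p_{i_b}(\bv_a)-p_{i_b}(\bv_0)\big)_{a,b=1}^r\big|.$$
For a cell in $\Delta$, this equals $1$ if the $r+1$ vertices have distinct colors that include $i_1,\dots,i_r$, and $0$ otherwise. Thus $\sum_ID_I(F)\le j!$, however many colors the cell has. The sum vanishes unless the cell is $j$-colored.

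The sets $S_a$ are disjoint. So the parallelepiped at $\bv\in\Lambda_q$ spanned by the $\one_{S_a}/q$ splits into $r!$ possibly degenerate simplices, one for each ordering of the sets, and each is a face of a cell. The integral of $\alpha_I^q$ over such a simplex $F$ has absolute value $D_I(F)/r!$.

The law of $\mathbf S$ is invariant under permutations of the sets and under permutations of the coordinates. Hence each of these simplices has the same law as the tuple $F(\bv,\pi,\mathbf t)$ of the vertices \eqref{eq:chain} with indices $0,t_1,\dots,t_r$. Here $t_a=|S_1|+\dots+|S_a|$, and $\pi$ is uniform and independent of $\mathbf t$. With $A_I^q$ as in Lemma~\ref{lem:lattice} for the vectors $\one_{\mathbf S}$, we get
\begin{align*}
\EE\sum_\bv|A_I^q(\bv)|&\le\frac1{k!}\,\EE_{\mathbf t}\sum_{(\bv,\pi)}D_I(F(\bv,\pi,\mathbf t))\\
&=\frac{|W_I|}{k!}\,\EE_{\mathbf t}\sum_{(\bv,\pi)\text{ in }\Delta}D_I(F(\bv,\pi,\mathbf t)).
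\end{align*}
The last sum is over the pairs whose cell lies in $\Delta$. The equality holds because $D_I$ is $W_I$-invariant and vanishes on cells outside $\St_I$. Each cell comes from $k$ pairs, so
$$\sum_{I\in\mathcal I}\frac1{|W_I|}\,\EE\sum_\bv|A_I^q(\bv)|\le\frac{j!}{n!}\,N_j(k,q).$$
By Lemma~\ref{lem:lattice}, the sum in \eqref{eq:limit} is at most $j!\,\beta$. Hence $\beta\ge1/(2\,j!\,K)$. \qed

\section{Boundary-minimizing partitions need not be polyhedral}
\label{sec:curved}

Let $P\subset\RR^{k-1}$ be any simplex, with facets $F_i$. As in \cite{MV17}, a {\em Sperner-admissible partition} is a cover of $P$ by $k$ closed sets $A_i$ with disjoint interiors and $A_i\cap F_i=\emptyset$. Its {\em separating set} is $S=\bigcup_{i\ne l}(A_i\cap A_l)$. Let $\sigma(P)$ be the infimum of the lower Minkowski content
$$\mu^-(S)=\liminf_{\epsilon\to0^+}\frac{\vol(S_\epsilon)}{2\epsilon},$$
where $S_\epsilon$ is the $\epsilon$-neighborhood of $S$ in $\RR^{k-1}$.

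The infimum need not be attained, since parts may shrink away or be pressed against the boundary. To give the polyhedrality conjecture its most generous reading, we allow such degenerate candidates.

\begin{definition}
A polyhedral partition of $P$ is a cover of $P$ by $k$ subsets $B_i$ with disjoint interiors, each a finite and possibly empty union of full-dimensional polytopes. Its cost is
$$\area\Big(\bigcup_{i\ne l}(B_i\cap B_l)\Big)+\sum_i\area(B_i\cap F_i).$$
\end{definition}

\begin{theorem}\label{thm:curved}
For every $k\ge4$ there is a simplex $P\subset\RR^{k-1}$ and a non-flat minimal hypersurface $\Gamma\subset P$ such that:
\begin{enumerate}
\item $\sigma(P)=\area(\Gamma)$, and the infimum is approached by admissible partitions in which two parts converge to the two sides of $\Gamma$;
\item every polyhedral partition of $P$ has cost strictly greater than $\sigma(P)$.
\end{enumerate}
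\end{theorem}

We take one edge of $P$ to be long and tilt the opposite face slightly. The two colors of the long edge then fill the simplex, and the surface between them has to span the tilted face. For $k=4$, it is a quarter of the minimal surface spanning a skew quadrilateral. Such saddles appear in \cite{MV17} under different boundary conditions; here the Sperner conditions force one.

We use the Hilbert--Haar theorem \cite[Chapter 1]{Giusti}, together with interior regularity for minimal graphs. Suppose that boundary data on a bounded convex domain are touched at every boundary point, from above and from below, by affine barriers of slope at most $L$. Then there is a unique Lipschitz function of least graph area with these boundary values. It is $L$-Lipschitz, lies between the barriers, and is a real-analytic solution of the minimal surface equation in the interior.

\begin{proof}
Write points as $(\xi,z)\in\RR^{k-2}\times\RR$. Let $s=1-\sum_a\xi_a$ and $b=\tau(\xi_1-\xi_2)$, where $\tau>0$ is small in terms of $k$. Put
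$$P=\{(\xi,z):\ \xi\ge0,\ |z-b|\le2s\}.$$
The colors are $+$, $-$ and $a=1,\dots,k-2$. They are forbidden, respectively, on the bottom $\{z=b-2s\}$, on the top $\{z=b+2s\}$, and on the side $\{\xi_a=0\}$. The top and bottom meet in the ridge $\{s=0\}$, which has codimension $2$.

\mypar{The surface.}
On the cross-polytope $\sum_a|\xi_a|\le1$, prescribe the boundary values $\tau(|\xi_1|-|\xi_2|)$. Along the facet with sign vector $\omega$, the functions
$$\tau(\omega_1\xi_1-\omega_2\xi_2)\pm\tau(1-\omega\cdot\xi)$$
are barriers. So there is a minimal graph $z=u(\xi)$ with $|\nabla u|=O(\tau)$, and $|u-b|\le\tau s$ for $\xi\ge0$. By uniqueness, $u$ is even in each coordinate. It is not constant, and hence not affine. Let $\Gamma$ be the part of the graph over $\xi\ge0$.

For small $\eta>0$, set
$$A_\pm=P\cap\{s\ge\eta,\ \pm(z-u)\ge0\},\qquad A_a=P\cap\{s\le\eta,\ \xi_a=\max_l\xi_l\}.$$
This partition is admissible. Its separating set is a finite union of compact pieces of Lipschitz graphs, of total area at most $\area(\Gamma)+O(\eta)$. Thus $\sigma(P)\le\area(\Gamma)$.

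\mypar{The calibration.}
The unit field $\psi=(-\nabla u,1)/\sqrt{1+|\nabla u|^2}$, taken independent of $z$, is divergence-free. It is tangent to the sides because $u$ is even. Let $\varphi_\pm=\pm\psi/2$, and let $\bn$ be the outer unit normal of $P$. Define $f$ on $\partial P$ to be $\varphi_+\cdot\bn$ on the top, $\varphi_-\cdot\bn$ on the bottom, and $0$ on the sides. As $\psi$ is nearly vertical, $|f|<1/2$.

All our fields will be bounded, divergence-free, and continuous away from the ridge. The divergence theorem applies to them after cutting off a small neighborhood of the ridge. Applied to $\psi$ above and below $\Gamma$, it gives
$$\int_{\partial P}f=\area(\Gamma).$$

We now construct fields $\varphi_a$ with $\varphi_a\cdot\bn=f$ on every facet except $F_a$. Define the following functions of $\xi$:
\begin{gather*}
f_+=\tfrac12\,\psi\cdot(-\nabla(b+2s),1),\qquad f_-=-\tfrac12\,\psi\cdot(\nabla(b-2s),-1),\\
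h=\frac1{4s}\int_0^s(f_++f_-)(\xi+t\be_a)\,dt,\\
w_+=f_++h\,\partial_a(b+2s),\qquad w_-=-f_-+h\,\partial_a(b-2s).
\end{gather*}
Let $\varphi_a=(h\be_a,w)$, where $w$ is affine in $z$, equal to $w_+$ on the top and to $w_-$ on the bottom. The boundary conditions hold by construction. Since $\partial_a(4sh)=-(f_++f_-)$,
$$4s\,\mathrm{div}\,\varphi_a=4s\,\partial_ah+w_+-w_-=4s\,\partial_ah-4h+f_++f_-=0.$$
As $\tau\to0$ we have, uniformly, $f_\pm\to\frac12$, $h\to\frac14$ and $w_\pm\to0$. Fix $\tau$ so small that $|\varphi_a|\le1/3$. Now every color $i$ has a field with $|\varphi_i|\le1/2$ and $\varphi_i\cdot\bn=f$ on $\partial P\setminus F_i$.

\mypar{Admissible partitions.}
Let $S$ be the separating set of an admissible partition, and put $g=\min\{1,\mathrm{dist}(\cdot,S)/\epsilon\}$. Let $g_i$ equal $g$ on $A_i$ and $0$ elsewhere. Any segment in $P$ that leaves $A_i$ meets $S$, so $g_i$ is $(1/\epsilon)$-Lipschitz. It also vanishes on $F_i$. Hence
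$$\int_{\partial P}fg=\sum_i\int_P\varphi_i\cdot\nabla g_i\le\frac{\vol(S_\epsilon\cap P)}{2\epsilon}.$$
Considering outward normal segments, we also have
$$\limsup_{\epsilon\to0}\int_{\partial P}f(1-g)\le\tfrac12\,\area(S\cap\partial P)\le\liminf_{\epsilon\to0}\frac{\vol(S_\epsilon\setminus P)}{2\epsilon}.$$
Adding the two bounds gives $\area(\Gamma)\le\mu^-(S)$, which proves the first claim.

\mypar{Polyhedral partitions.}
Apply the divergence theorem to $\varphi_i$ on $B_i$ and sum over $i$. With $\bn_{il}$ the unit normal pointing from $B_i$ to $B_l$, we get
$$\area(\Gamma)=\sum_{i<l}\int_{B_i\cap B_l}(\varphi_l-\varphi_i)\cdot\bn_{il}+\sum_i\int_{B_i\cap F_i}(f-\varphi_i\cdot\bn).$$
Every integrand is at most $1$. It can equal $1$ only on an interface between $B_+$ and $B_-$, at points where the normal is $\pm\psi$. If the cost were at most $\area(\Gamma)$, some flat piece of positive area would therefore have normal $\pm\psi$ throughout. That piece is not vertical, so $\nabla u$ would be constant on an open set. By analyticity $u$ would be affine, a contradiction.
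\end{proof}

\section{Discussion and open questions}

Theorem~\ref{thm:main} gives the order of $N_j(k,q)$ for fixed $j$. It leaves three things open.

\paragraph{Many colors.}
Our two bounds differ by a factor $j^{O(j)}$. When $j$ exceeds a suitable power of $\log k$, the first-choice labeling is already better than our upper bound. What is the correct dependence on $j$, and from which $j$ on is the first-choice labeling optimal up to $C^j$?

\paragraph{Coarse subdivisions.}
The lower bound passes to a limit and gives no explicit $q_0(k)$. Proposition~\ref{prop:upper} suggests that, for fixed $j$ and all $q$, the least fraction of $j$-colored cells has order $\min\{1,k/(q\sqrt{\log k})\}^{j-1}$.

\paragraph{The leading constant.}
We do not know it even for $j=2$. The blocks in Section~\ref{sec:lower} and the profile $g$ in Section~\ref{sec:upper} were chosen for simplicity, and both can presumably be improved.

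\medskip

On the geometric side, the regular simplex has flat optimal partitions, while the simplices of Theorem~\ref{thm:curved} have none. We expect that, in dimension at least $3$, having no polyhedral optimum is the typical behavior. It would be interesting to characterize the simplices that do have one.

\end{document}
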